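\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribing the roots of unity detected by the canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of roots of unity can be detected at a boundary slope by the canonical curve of a one-cusped hyperbolic 3--manifold: every non-empty finite set closed under inversion occurs. We also control multiplicities. A monic real polynomial that does not vanish at $\pm1$ is an edge polynomial of the canonical factor of a $\PSL$ A--polynomial if and only if each of its roots is a root of unity whose order divides its multiplicity.
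\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable 3--manifold bounded by a torus. Culler and Shalen \cite{CS} associate essential surfaces in $M$ to the ideal points of curves of $\SL$ characters. If some peripheral trace has a pole at an ideal point, then exactly one slope $\beta$ has finite trace there, and the point is said to \emph{detect} $\beta$. By \cite{CCGLS} (see also \cite{CL}) this finite trace equals $\xi+\xi^{-1}$ for a root of unity $\xi$, which is said to \emph{appear} at the point. Equivalently, the edge polynomials of the A--polynomial are products of cyclotomic polynomials. One would like a converse.

Dunfield \cite{D1} found roots of orders $4$ and $6$. One of his examples has a canonical curve, that is, a curve through a discrete faithful character, on which only $\pm i$ appear. Kuppum and Zhang \cite{KZ} gave infinitely many examples of order $4$. Chesebro \cite{Ch} proved that for each $n$ there are infinitely many one-cusped hyperbolic manifolds for which all $n^{\rm th}$ roots of unity appear. His curves are pulled back by degree-one maps, so they are not canonical, and he asked what happens on canonical curves. His argument produces a factor $1-t^n$ of an edge polynomial. It does not exclude any root, and it does not determine multiplicities.

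We prescribe exactly which roots appear at a slope, and we do so on the canonical curve.

\begin{thm}\label{th:sets}
Let $S$ be a non-empty finite set of roots of unity with $S=S^{-1}$. There are infinitely many one-cusped finite volume hyperbolic 3--manifolds, each with a canonical curve $X_0$ and a slope $\beta$, such that $S$ is exactly the set of roots of unity appearing at the ideal points of $X_0$ that detect $\beta$.
\end{thm}

The conditions on $S$ are clearly necessary. Multiplicities, on the other hand, are not arbitrary. They are best measured by the canonical factor $P_M$ of the $\PSL$ A--polynomial, defined in Section \ref{sec:A}.

\begin{thm}\label{th:poly}
Let $f\in\R[t]$ be monic and non-constant, with $f(1)f(-1)\neq0$. The following are equivalent.
\begin{enumerate}
\item $f$ is an edge polynomial of $P_M$ for some one-cusped hyperbolic $M$.
\item $f$ is an edge polynomial of $P_M$ for infinitely many such $M$.
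\item $\eta^d=1$ whenever $\eta$ is a root of $f$ of multiplicity $d$.
\end{enumerate}
In particular, a non-empty product $\prod_{n\ge3}\Phi_n^{e_n}$ of cyclotomic polynomials occurs if and only if $n$ divides $e_n$ for every $n$.
\end{thm}

The necessity of (3) is a short deduction from \cite{CCGLS} and \cite{D2}. The new content is the converse.

Here is an outline. We glue truncated tetrahedra of several shapes, one for each desired pair of roots and one auxiliary shape. This gives a manifold with many cusps and an explicit two-parameter family of hyperbolic structures. Each shape contributes a square root to the holonomy, and one dihedral angle $\pi/a$ which is the source of a root of unity. We fill all cusps but one. A toric Bertini theorem shows that every choice of signs for the square roots occurs on the canonical curve of the filled manifold. One slope singles out one choice of signs, and we list its ideal points.

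Building cusped manifolds from truncated tetrahedra in this way follows the fundamental shadow links of Costantino and D.~Thurston \cite{CT}, and work of Frigerio and Petronio \cite{FP}. The Bertini theorem is due to Zannier \cite{Z} and Fuchs, Mantova and Zannier \cite{FMZ}.

\section{Background and notation}

\subsection{Notation}
We write $[w]=(w+w^{-1})/2$ and $\{w\}=(w-w^{-1})/2$. A \emph{place} of a curve is a point of its smooth projective model. It has a normalized valuation $v$ and an absolute value $|f|=e^{-v(f)}$. We write $f\approx g$ if $|f/g-1|<1$. Hyperbolic manifolds are orientable and of finite volume.

\subsection{Canonical curves and Dehn filling}
We use Thurston's Dehn surgery theorem in the following form \cite{Th,NZ}. Choose a peripheral basis $\mu_i,\lambda_i$ at each cusp. The $\PSL$ characters near the complete structure are parametrized by the complex lengths of the $\mu_i$, which are small and defined up to sign. The complex lengths of the $\lambda_i$ are holomorphic functions of these. Choose sufficiently long slopes on some of the cusps. There is then a unique nearby point at which these slopes have complex length $2\pi i$ and the other cusps are complete. It is the complete structure on the filled manifold.

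For a peripheral element $\gamma$, let $H(\gamma)$ be the exponential of its complex length, so that $\tr^2\gamma=H(\gamma)+H(\gamma)^{-1}+2$.

If $M$ has one cusp, let $Y$ be the curve of $\PSL$ characters through the complete structure. The holonomy lifts to $\SL$ \cite{Cu}. A \emph{canonical curve} $X_0$ is the curve of $\SL$ characters through a lift. It maps finitely onto $Y$. The next lemma is standard.

\begin{lem}\label{lem:lift}
For each slope $\mu$, some lift of the holonomy has $\tr\mu=-2$.
\end{lem}

\begin{proof}
Take a long slope $\mu'\equiv\mu\pmod 2$ and lift the holonomy of the filling $M(\mu')$. Continue this lift back to the complete structure on $M$. The complex length of $\mu'$ moves from $2\pi i$ to $0$, so its eigenvalue moves from $1$ to $-1$. At the complete structure the sign of the trace is a homomorphism on $\pi_1(\partial M)$. Hence $\tr\mu=-2$.
\end{proof}

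\subsection{The A--polynomial}\label{sec:A}
Let $\beta,\gamma$ be a basis of $\pi_1(\partial M)$. Let $B\subset(\C^\times)^2$ be the Zariski closure of the points $(H(\beta),H(\gamma))$ near the complete structure. This curve is irreducible and invariant under inversion. Its defining polynomial $P_M(b,g)$, irreducible over $\C$, is the \emph{canonical factor}. Dunfield proved that restriction to $\partial M$ is birational from $Y$ onto its image \cite[Theorem 3.1]{D2}. That is,
\begin{equation}\label{eq:bir}
\C(Y)\ \text{is the subfield of}\ \C(B)\ \text{fixed by inversion.}
\end{equation}

The \emph{edge polynomial} for $\beta$ is $P_M(t,0)$, divided by a monomial so as to be monic and non-zero at $0$. Another choice of $\gamma$, or of the orientation of $\beta$, at most inverts its roots. The multiplicity of a root $\eta$ is the sum of $v(g)$ over the places of $B$ where $g=0$ and $b=\eta$. By \eqref{eq:bir}, the places with $g=0$ and $b\neq0,\infty$ correspond bijectively to the ideal points of $Y$ that detect $\beta$. Moreover $v(g)$ is the order of the pole of $\tr^2\gamma$ at that point. We call it the \emph{order} of the ideal point.

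\begin{lem}\label{lem:nec}
If $\eta$ is a root of multiplicity $d$ of an edge polynomial of $P_M$, then $\eta^d=1$.
\end{lem}

\begin{proof}
It suffices to treat a single ideal point of $Y$ of order $d$. Take an ideal point of $X_0$ above it. Birationally, $Y$ is the quotient of $X_0$ by a subgroup of $H^1(M;\Z/2)$, so the ramification index $e$ is $1$ or $2$. The function $\tr\gamma$ has a pole of order $ed/2$. The least number of boundary components of an associated surface is twice this order \cite[Section 2.3]{D2}. For such a surface, the order of the root $\xi$ divides the number of boundary components of each component \cite[Corollary 5.7]{CCGLS}. So $\xi^{ed}=1$. Since $\eta=\xi^{\pm2}$, we get $\eta^d=1$.
\end{proof}

\section{Construction of the manifold $N$}

Throughout Sections 3--5 we fix $k\ge1$, positive integers $m_1,\dots,m_k$, and roots of unity $\xi_1,\dots,\xi_k$ with
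\[
\xi_j^{2m_j}=1 .
\]
Repetitions are allowed. Let $n_j$ be the order of $-\xi_j$, so that $n_j\mid 2m_j$. Write $-\xi_j=e^{2\pi i b_j/n_j}$ with $b_j$ odd. After adding multiples of $2n_j$ to $b_j$, we may assume that the fractions $b_j/n_j$ are distinct and greater than $1$. Choose an odd common multiple $K$ of the $b_j$, larger than every $4b_j/n_j$. Put
\[
m=m_1+\dots+m_k,\qquad m_0=m+1,\qquad a_0=Km_0,\qquad a_j=Kn_j/b_j\quad(1\le j\le k).
\]
The integers $a_0,\dots,a_k$ are distinct and greater than $4$, and $\gcd(m_0,\dots,m_k)=1$. For $j\geq1$ we have $a_j\equiv n_j\pmod2$ and
\begin{equation}\label{eq:root}
e^{2\pi iK/a_j}=-\xi_j .
\end{equation}

\subsection{Blocks}
Number the faces of a tetrahedron $0,1,2,3$, and name each edge and vertex by the faces that contain it. For $a>4$ and small $\theta,\phi\ge0$, assign dihedral angles as follows:
\[
01:\ \pi/a,\qquad 03:\ \pi/2,\qquad 12:\ \phi,\qquad 02,\,13,\,23:\ \theta .
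\]
The angles at each vertex sum to less than $\pi$. So there is a unique hyperbolic tetrahedron $T_a$ with these angles and all four vertices truncated \cite[Section 2]{FP}. An edge of angle $0$ is an ideal point.

Put $x=-e^{i\theta}$, $u=-e^{i\phi}$, $z=-e^{i\pi/a}$, and $X=[x]$, $U=[u]$, $A=[z]$. The Gram matrix of the faces is
\[
G=\begin{pmatrix}1&A&X&0\\ A&1&U&X\\ X&U&1&X\\ 0&X&X&1\end{pmatrix}.
\]
Its principal $3\times3$ minors and its determinant $D$ are
\begin{align*}
g_{012}&=-(U-[xz])(U-[x/z]), & g_{013}&=1-A^2-X^2,\\
g_{123}&=(1-U)(1+U-2X^2), & g_{023}&=1-2X^2,\\
D&=g_{013}\,g_{023}-(U-X^2-AX)^2 .
\end{align*}
For an edge $e$, let $c_e$ be the off-diagonal cofactor of $G$ indexed by the two faces that do not contain $e$. Then
\begin{align*}
c_{02}&=X^3-AX^2+UX-X, & c_{13}&=X^3-AX^2+AU-X,\\
c_{23}&=-X^3+AX^2+UX-A, & c_{12}&=(1-U)X(X+A).
\end{align*}
At $\theta=\phi=0$ these four numbers are positive, while $D$ and the four minors are negative.

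Let $e$ be one of these four edges, and let $g,g'$ be the minors at its ends. Put $w_e=u$ if $e=12$ and $w_e=x$ otherwise. The length $\ell_e$ of $e$ satisfies $\cosh\ell_e=c_e/\sqrt{gg'}$ (see \cite{U}), and Jacobi's identity gives $c_e^2-\{w_e\}^2D=gg'$. So with $\Delta=i\sqrt{-D}$ we have
\begin{equation}\label{eq:E}
E_e:=e^{2\ell_e}=\frac{c_e+\{w_e\}\Delta}{c_e-\{w_e\}\Delta}
=\frac{(c_e+\{w_e\}\Delta)^2}{gg'}=\frac{gg'}{(c_e-\{w_e\}\Delta)^2}.
\end{equation}
In particular $\ell_e$ is holomorphic near $\theta=\phi=0$. It is odd in the angle at $e$ and even in the other variable. We abbreviate
\[
E=E_{12},\qquad F=E_{02}E_{13}E_{23}.
\]
A subscript $j$ on $z,A,D,\Delta,E$ or $F$ means that $a=a_j$.

\subsection{Clusters}
Give $S^3\subset\C\times\R\times\R$ the coordinates $(w,s_2,s_3)$. Consider the spherical tetrahedron $0\le\arg w\le\pi/a$, $s_2\ge0$, $s_3\ge0$. Its faces $0,1,2,3$ are $\arg w=0$, $\arg w=\pi/a$, $s_2=0$ and $s_3=0$. Reflections in these faces tile $S^3$ by $8a$ labelled copies of it.

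The vertices of type $012$ are the poles $(0,0,\pm1)$, and those of type $013$ are the poles $(0,\pm1,0)$. The edges of type $23$ form a circle, the \emph{spine}. It carries $a$ vertices of type $123$, called \emph{ports}, and $a$ vertices of type $023$, called \emph{junctions}. Through each port pass an arc of two $12$--edges and an arc of two $13$--edges. Through each junction passes an arc of two $02$--edges. Each of these arcs joins two opposite poles.

Replace each tile by $T_a$. The total angle is $2\pi$ around the edges $01$ and $03$. It is $4\phi$ around the edges $12$, and $4\theta$ around the rest. Each vertex becomes a totally geodesic boundary sphere with cone points, which we call its \emph{link}. We close up the links of the poles in one of three ways.

\begin{itemize}
\item \emph{Odd cluster} ($a$ odd). Glue the two $012$ links by $s_3\mapsto-s_3$, and the two $013$ links by $s_2\mapsto-s_2$.
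\item \emph{Even cluster} ($a$ even). First divide by $-1$, which preserves the labels. One link of each of the types $012$ and $013$ remains. Glue each to itself by its antipodal map.
\item \emph{Connector} ($a=a_0$). Glue the link of $(0,0,1)$ to its opposite by $(w,s_2,s_3)\mapsto(e^{2\pi i/m_0}w,s_2,-s_3)$. Glue the link of $(0,1,0)$ to its opposite by $(w,s_2,s_3)\mapsto(e^{2\pi i/a_0}w,-s_2,s_3)$.
\end{itemize}

All these gluings are label-preserving, orientation-reversing isometries without fixed points. For now, regard the edges as running straight through ports and junctions, so that they form circles.

An odd cluster has $a$ ports and an even cluster has $a/2$. In both, each circle of type $12$ or $13$ meets exactly one port, and each circle of type $02$ meets exactly one junction. The connector has a single circle of type $13$. It has $K$ circles of type $12$, each with $m_0$ ports, and $K$ circles of type $02$, each with $m_0$ junctions. In all three cases there are as many junctions as ports, and twice as many edges of each of the types $02,13,23,12$.

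\subsection{Assembly}
Take one connector. For $1\le j\le k$, take $b_jm_j/n_j$ odd clusters with $a=a_j$ if $n_j$ is odd, and $2b_jm_j/n_j$ even clusters with $a=a_j$ if $n_j$ is even. These numbers are integers because $n_j\mid2m_j$. Call these the \emph{small} clusters. For each $0\le j\le k$ there are now $Km_j$ ports with $a=a_j$.

Four sectors surround each singular edge. Going once around a singular circle rotates them by an element of $\Z/4$, the \emph{twist} of the circle.

\begin{lem}\label{lem:glue}
The links of the ports and junctions can be glued by isometries to give a closed connected orientable cone-manifold with the following properties.
\begin{enumerate}
\item The $\phi$--edges form $K$ circles. Each contains $2m_j$ edges with $a=a_j$, for $0\le j\le k$. All of them have the same twist $\tau'\in\{0,2\}$.
\item The $\theta$--edges form one circle. Its twist $\tau$ lies in $\{0,2\}$.
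\end{enumerate}
\end{lem}

\begin{proof}
The link of a port or junction is a sphere cut into eight triangles by three coordinate planes. Two of its three axes lie along $\theta$--edges, and its geometry does not depend on $a$. Every signed permutation of the axes that preserves the third axis is an isometry. So when we glue two ports, or two junctions, we may match the two $\theta$--axes in either way and with any signs. The sign on the third axis is then chosen to make the gluing orientation-reversing.

Along each axis, the gluing cuts two strands and reconnects them. We call this a \emph{band sum}. A band sum of two different circles is one circle. A band sum of a circle with itself is one circle for one of the two signs.

To each $12$--circle of the connector, glue $m_j$ ports of small clusters with $a=a_j$, for each $j\ge1$. To each $02$--circle of the connector, glue $m$ junctions of small clusters. This uses every port and junction of the small clusters. It leaves one port or junction on each of those circles of the connector. Glue each leftover link to itself antipodally. This does not change how the strands are connected.

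(1) Each $12$--circle of a small cluster is summed exactly once, with a circle of the connector. This gives the $K$ circles and the count of edges. Before the sums, all gluings preserve face labels, so each $12$--circle has twist $0$ or $2$. By symmetry this twist depends only on $a$. A band sum identifies the sectors in the same way at both of its reconnections, so such twists add. An antipodal self-gluing adds $2$. Thus the $K$ circles have the same even twist.

(2) At every pair of junctions, match the axis $02$ with the axis $23$. At one pair of ports, match $13$ with $23$. At all other pairs of ports, match axes of the same type. Form the graph whose vertices are the $\theta$--circles and whose edges are the band sums.

This graph is connected. Each small cluster has at least three ports, so its spine is joined to the spine of the connector. Every $02$--circle is joined to a spine. The $13$--circle of the connector is joined to a spine at the exceptional pair of ports. Each remaining $13$--circle is joined to that circle or to a spine. Now perform the band sums one at a time, choosing each sign so that no circle splits. The result is a single circle.

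The faces around an edge alternate between two labels. Order these two labels for each type of edge. The twist of a circle is even if and only if the order is reversed an even number of times along it. Only band sums can reverse the order, and a band sum does so at both of its reconnections or at neither. So $\tau$ is even.
\end{proof}

Let $N$ be the complement of the singular circles. For $\theta=\phi=0$ the gluing gives a finite volume hyperbolic structure on $N$. Each ideal point of a block has a rectangular horospherical section, two opposite sides of which lie in truncation triangles. Scale each section so that these sides have length $1$. The sections then match under all the gluings, so the structure is complete.

The matrix $G$ and its principal $3\times 3$ submatrices are non-singular at $\theta=\phi=0$. Hence the holonomy varies continuously as $(\theta,\phi)\to(0,0)$, and the cone structures lie in the Dehn surgery space of $N$.

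Let $\mu,\lambda$ be a meridian and a longitude of the $\theta$--circle. Let $\mu_i,\lambda_i$, for $1\le i\le K$, be those of the $\phi$--circles. Choose the longitudes to have rotation angles $\tau\theta$ and $\tau'\phi$. The complex length of $\mu$ is $4i\theta$. The complex lengths of $\mu_i$ and $\lambda_i$ are $4i\phi$ and $\Lambda+i\tau'\phi$, where $\Lambda$ is the common length of the $\phi$--circles. Counting edges gives
\begin{equation}\label{eq:hol}
H(\mu)=x^4,\qquad H(\lambda)=y:=x^{\tau}\prod_{j=0}^kF_j^{Km_j},\qquad
e^{\Lambda}=l:=\prod_{j=0}^kE_j^{m_j}.
\end{equation}
By analytic continuation, these formulas hold at the point of the Dehn surgery space with meridian lengths $(4i\theta,4i\phi,\dots,4i\phi)$ for all small complex $\theta$ and $\phi$.

\section{The curves $C_p$ have the prescribed roots}

Let $Z$ be the set of points $(x,u,\Delta_0,\dots,\Delta_k)$ with $\Delta_j^2=D_j$ at which $x$, $u$, the $D_j$ and all the minors $g$ are non-zero. Formulas \eqref{eq:E} and \eqref{eq:hol} define $l$ and $y$ as nowhere vanishing regular functions on $Z$. The involution $\iota\colon u\mapsto u^{-1}$ of $Z$ fixes $x$, $y$ and the $\Delta_j$, and it inverts $l$.

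The surface $Z$ is irreducible. Indeed, for large $X$ the two roots of $D_j$ as a polynomial in $U$ are $(1\pm\sqrt2)X^2+A_jX+O(1)$. The $A_j$ are distinct, so these $2k+2$ roots are distinct, and they differ from $\pm1$. Thus no non-empty product of distinct $D_j$ is a square in $\C(x,u)$.

The following estimates concern a single block. They hold for any non-archimedean absolute value that is trivial on $\C$.

\begin{lem}\label{lem:est}
Suppose that $|x|>1$ and $|u|\ge1$.
\begin{enumerate}
\item If $|u|<|x|^2$, then $\Delta\approx\eps X^2$ for a sign $\eps$, and $F^{\eps}\approx-4X^4/g_{012}$. If also $|u|>1$, then
\[
E^{\eps}\approx\frac{g_{012}}{2UX^2},\qquad (EF)^{\eps}\approx-\frac{x^2}{u}.
\]
\item If $U\approx2X^2$, then $E^2F\approx1$.
\item If $|u|\ge|x|^2$ and $U\not\approx2X^2$, then $|E|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We always have $\{x\}\approx X$, $g_{013}\approx-X^2$ and $g_{023}\approx-2X^2$. If $|u|>1$, then $\{u\}\approx U$ and $c_{12}\approx-UX^2$. Changing the sign of $\Delta$ inverts every $E_e$. In (1) and (2) we have $D\approx X^4$, so we may assume that $\Delta\approx X^2$.

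(1) Here $c_{02}\approx c_{13}\approx-c_{23}\approx X^3$. By \eqref{eq:E},
\[
E_{02}\approx\frac{4X^6}{g_{012}g_{023}},\qquad
E_{13}\approx\frac{4X^6}{g_{013}g_{123}},\qquad
E_{23}\approx\frac{g_{023}g_{123}}{4X^6}.
\]
Their product is as stated. If $|u|>1$, then $E\approx g_{012}g_{123}/(4U^2X^4)$ and $g_{123}\approx2UX^2$.

(2) Here $c_{02}\approx3X^3$, $c_{13}\approx c_{23}\approx X^3$ and $g_{012}\approx-U^2$. So
\[
E_{02}\approx2,\qquad E_{13}E_{23}\approx 8X^8/g_{123}^2,\qquad E\approx-g_{123}/(4X^4).
\]

(3) Here $|g_{012}g_{123}|=|u|^4$, while $|c_{12}|$ and $|\{u\}\Delta|$ are at most $|u|^2$. By \eqref{eq:E}, both $E$ and $E^{-1}$ have absolute value at most $1$.
\end{proof}

Put $\rho=u/x$. We will use the exact factorization
\begin{equation}\label{eq:wall}
g_{012}=-\frac{x^2}{4}(\rho-z)(\rho-z^{-1})\Bigl(1-\frac1{uxz}\Bigr)\Bigl(1-\frac z{ux}\Bigr).
\end{equation}

We also need the following case of the toric Bertini theorem \cite[Theorem 1.5]{FMZ}. Let $W$ be an irreducible quasi-projective surface, and let $\pi\colon W\to(\C^\times)^2$ be dominant and finite onto its image. Suppose that the pullback of $W$ by the $n^{\rm th}$ power map of $(\C^\times)^2$ is irreducible for every $n$. Then the preimages of all but finitely many one-dimensional subtori are irreducible.

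\begin{lem}\label{lem:irr}
The map $\pi=(u,l)\colon Z\to(\C^\times)^2$ is dominant. For all large $p$ there is exactly one irreducible curve $C_p\subset Z$ on which $lu^p=1$ and $u$ is non-constant.
\end{lem}

\begin{proof}
Embed $\C(Z)$ in $\C(\rho)((x^{-1}))$ by taking $\Delta_j\approx X^2$ for all $j$. By Lemma \ref{lem:est}(1) and \eqref{eq:wall},
\[
l\approx\prod_{j=0}^k\Bigl(-\frac{(\rho-z_j)(\rho-z_j^{-1})}{\rho x}\Bigr)^{m_j}.
\]
The numbers $z_j^{\pm1}$ are all distinct. Thus $lu^{m_0+m}$ is a unit with non-constant residue, whereas $u$ has non-zero valuation. So $u$ and $l$ are algebraically independent, and $\pi$ is dominant.

Suppose that $u^rl^s$ is an $n^{\rm th}$ power in $\C(Z)$. Then its leading coefficient is an $n^{\rm th}$ power in $\C(\rho)$, so $n\mid sm_j$ for all $j$. Since $\gcd(m_0,\dots,m_k)=1$, we get $n\mid s$, and then $n\mid r$. By Kummer theory, the pullback of $Z$ by the $n^{\rm th}$ power map is irreducible.

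Choose a dense open set $V\subset(\C^\times)^2$ over which $\pi$ is finite, and apply the Bertini theorem to $\pi^{-1}(V)$. For large $p$, the subtorus $lu^p=1$ meets $V$ and has irreducible preimage in $\pi^{-1}(V)$. Let $C_p$ be the closure of this preimage. Any curve as in the statement dominates the subtorus, so it equals $C_p$.
\end{proof}

By uniqueness, $\iota$ preserves $C_p$. From now on $p$ is large, and
\[
p\equiv-\tau'\pmod{4m_1\cdots m_k},\qquad R=\tau+K(p-1).
\]
Then $p$ is even, $R$ is odd, and $p+1\equiv\pm1\pmod{4m_1\cdots m_k}$.

\begin{thm}\label{th:places}
The places of $C_p$ with $|x|>1$ and $|y|=|x|^R$ are exactly $2k$ places $Q_j^{\pm}$, for $1\le j\le k$, together with their images under $\iota$. At $Q_j^\pm$ we have
\[
v(x)=-m_j,\qquad v(\rho-z_j^{\pm1})=p+1 .
\]
The values of $h=-y^2x^{-2R}$ at $Q_j^+$ and $Q_j^-$ are $\xi_j$ and $\xi_j^{-1}$, in some order.
\end{thm}

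\begin{proof}
Consider a place with $|x|>1$ and $|y|=|x|^R$. After applying $\iota$ we may assume that $|u|\geq1$.

Suppose first that $|u|\ge|x|^2$. In case (3) of Lemma \ref{lem:est} we get $|l|=1$, which contradicts $lu^p=1$. In case (2) we get
\[
|y|=|x|^\tau|l|^{-2K}=|x|^{\tau+4Kp},
\]
and this exponent is not $R$.

So $|u|<|x|^2$, and $\Delta_j\approx\eps_jX^2$ for some signs $\eps_j$. Suppose that $\rho$ takes none of the values $z_j^{\pm1}$. Then $|g_{012}|=\max(|u|,|x|)^2$ for every block, so $1\le|F_j^{\eps_j}|\le|x|^2$. This gives $R\le\tau+2K(m_0+m)$, which is false for large $p$.

Hence $\rho$ takes the value $z_j^{\pm1}$ for exactly one $j\in\{0,\dots,k\}$ and one sign. Put $s=\sum_{i=0}^k\eps_im_i$. By Lemma \ref{lem:est}(1) and $l=u^{-p}$,
\begin{equation}\label{eq:y}
y=x^\tau l^{-K}\prod_{i=0}^k(E_iF_i)^{Km_i}\approx(-1)^{s}\,x^{\tau+K(p+s)}\rho^{K(p-s)} .
\end{equation}
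So $s=-1$. Since $m_0=m+1$, this forces
\begin{equation}\label{eq:signs}
\eps_0=-1,\qquad\eps_1=\dots=\eps_k=1 .
\end{equation}

With these signs, $x^{-1}$ and $\rho$ are holomorphic coordinates on a partial compactification of $Z$ near the point $(x^{-1},\rho)=(0,z_j^{\pm1})$. By \eqref{eq:E} and \eqref{eq:wall}, each $E_i^{\eps_i}$ is $x^{-1}(\rho-z_i)(\rho-z_i^{-1})$ times a holomorphic function that does not vanish at this point. The equation $lu^p=1$ therefore reads
\begin{equation}\label{eq:branch}
(\rho-z_j^{\pm1})^{\eps_jm_j}\cdot\omega=x^{-(p+1)},
\end{equation}
where $\omega$ is holomorphic and non-zero at the point. For $j=0$ we have $\eps_j=-1$, and there is no solution near the point. For $j\ge1$ we have $\gcd(m_j,p+1)=1$. So \eqref{eq:branch} has exactly one branch through the point, and on it $v(x)=-m_j$ and $v(\rho-z_j^{\pm1})=p+1$.

Conversely, for each $j\geq1$ and each sign, this punctured branch lies in $Z$, and $u$ is non-constant on it. By Lemma \ref{lem:irr} it is a branch of $C_p$. Call the resulting place $Q_j^\pm$. By \eqref{eq:y} it satisfies $|y|=|x|^R$. By \eqref{eq:y} and \eqref{eq:root}, the value of $h$ there is
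\[
-z_j^{\pm2K(p+1)}=-(-\xi_j)^{\pm(p+1)} .
\]
Since $p+1\equiv\pm1\pmod{2m_j}$, the two values are $\xi_j$ and $\xi_j^{-1}$.
\end{proof}

\section{Hyperbolic examples}

Let $M_p$ be obtained from $N$ by filling each of the $K$ cusps around the $\phi$--circles along $\lambda_i\mu_i^{(p-\tau')/4}$. For large $p$ this is a one-cusped hyperbolic manifold. The lengths of the core geodesics tend to $0$, so there are infinitely many distinct $M_p$. Since $R$ is odd, $\beta=\lambda^4\mu^{-R}$ is a slope on $M_p$.

\begin{thm}\label{th:main}
For large $p\equiv-\tau'\pmod{4m_1\cdots m_k}$, the curve $Y$ of $M_p$ has exactly $2k$ ideal points that detect $\beta$. There are two for each $j$, both of order $m_j$. The edge polynomial for $\beta$ is
\[
\prod_{j=1}^k(t-\xi_j^2)^{m_j}(t-\xi_j^{-2})^{m_j}.
\]
There is a canonical curve $X_0$ on which $\tr\beta=\xi_j+\xi_j^{-1}$ at every ideal point above the $j^{\rm th}$ pair.
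\end{thm}

\begin{proof}
\emph{The geometric arc lies on $C_p$.} On our two-parameter family, each of the $K$ filling slopes has complex length $\Lambda+ip\phi$. The function $\Lambda$ is holomorphic, even in $\theta$ and divisible by $\phi$. So for large $p$ and small $\theta$, the equation
\[
\Lambda(\theta,\phi)+ip\phi=2\pi i
\]
has a unique small solution $\phi_p(\theta)$. This solution is non-zero, holomorphic and even in $\theta$, and it tends to $0$ as $p\to\infty$. We obtain a non-constant arc of characters of $\pi_1(M_p)$, which passes through the complete structure at $\theta=0$. The arc is Zariski dense in $Y$, and the points $(x^4,y)$ along it are Zariski dense in $B$.

The same arc defines points of $Z$ with $lu^p=1$. Only finitely many curves are contracted by $\pi$, and the value of $u$ at $\theta=0$ tends to $-1$ without being equal to $-1$. So for large $p$ the arc lies on no contracted curve, and hence it lies on $C_p$. Thus $\C(B)=\C(x^4,y)$ is a subfield of $\C(C_p)$, and it is fixed by $\iota$.

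\emph{The ideal points.} We have $H(\beta)=y^4x^{-4R}=h^2$. So the ideal points of $Y$ that detect $\beta$ correspond to the places of $B$ with $|x^4|>1$ and $|y^4|=|x^4|^R$. By Theorem \ref{th:places}, these are the images of the $Q_j^\pm$.

The function $\tr^2\mu_1=2[u^4]+2$ is regular on $Y$. By \eqref{eq:bir} it follows that $[u^4]\in\C(B)$. At $Q_j^\pm$ the function $[u^4]/[x^4]$ takes the value $e^{\pm4\pi i/a_j}$. These $2k$ values are distinct, because the $a_j$ are distinct and greater than $4$. So the $Q_j^\pm$ have distinct images in $B$.

At $Q_j^\pm$, the elements $x^4$ and $[u^4]-[z_j^{\pm4}x^4]$ of $\C(B)$ have the coprime valuations $-4m_j$ and $p+1-4m_j$. So $C_p\to B$ is unramified there. The fibre through $Q_j^\pm$ is $\{Q_j^\pm,\iota Q_j^\pm\}$. Hence the map has degree $2$, and $\C(B)$ is the whole fixed field of $\iota$.

If $\beta,\gamma$ is a basis, then $|H(\gamma)|=|x|^{\pm1}$ at these places. Orient $\gamma$ so that the exponent is $-1$. Then $v(H(\gamma))=m_j$ at $Q_j^\pm$, and $H(\beta)=h^2$ takes the values $\xi_j^{2}$ and $\xi_j^{-2}$ at the two places. This gives the orders and the edge polynomial.

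\emph{The traces.} By Lemma \ref{lem:lift}, choose a lift of the holonomy of $M_p$ with $\tr\mu=-2$. Let $X_0$ be the canonical curve through it. Along the lifted arc, $\mu$ has eigenvalue $-x^2$, and the corresponding eigenvalue of $\lambda$ has square $y$. Since $R$ is odd, $\beta$ has eigenvalue $-y^2x^{-2R}=h$.

Now $h$ is fixed by $\iota$, so it lies in $\C(B)$. It is inverted by $\theta\mapsto-\theta$. So $h+h^{-1}\in\C(Y)$, and $\tr\beta$ is the pullback of this function to $X_0$. Its values are given by Theorem \ref{th:places}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
Write $S=\{\xi_1^{\pm1},\dots,\xi_k^{\pm1}\}$ and let $m_j$ be the order of $\xi_j$. The ideal points of $X_0$ that detect $\beta$ are those lying above the ideal points of $Y$ that detect $\beta$. Apply Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{lem:nec}. Assume (3). The roots of $f$ are non-real roots of unity. Since $f$ is real, they come in pairs $\eta_j^{\pm1}$ with a common multiplicity $m_j$. Let $\xi_j$ be a square root of $\eta_j$. Then $\xi_j^{2m_j}=1$, and Theorem \ref{th:main} gives (2).
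\end{proof}

\section{Computations for $n=5$}

Take $\xi_1=e^{6\pi i/5}$, $\xi_2=e^{8\pi i/5}$ and $m_1=m_2=5$. Then $n_1=n_2=10$, and we may choose
\[
b_1=11,\quad b_2=13,\quad K=143,\quad a_0=1573,\quad a_1=130,\quad a_2=110 .
\]
The manifold $N$ has $144$ cusps. It is built from one connector, eleven even clusters with $a=130$, and thirteen even clusters with $a=110$.

For large $p\equiv-\tau'\pmod{100}$, the roots appearing at the slope $\beta$ on the canonical curve $X_0$ of $M_p$ are exactly the four primitive fifth roots of unity. In particular $1$ does not appear at this slope. The edge polynomial of $P_{M_p}$ for $\beta$ is
\[
(t^4+t^3+t^2+t+1)^5 .
\]
By Lemma \ref{lem:nec}, no smaller positive exponent is possible for any one-cusped hyperbolic manifold.

\section{Final remarks}

Theorem \ref{th:sets} is a complete description of the sets that occur at one slope. Theorem \ref{th:poly} falls short of a complete description of edge polynomials, because our ideal points come in complex conjugate pairs. Taking $\xi_j=1$ or $\xi_j=i$ in Theorem \ref{th:main} does extend it to real polynomials in which the multiplicity of $1$ is even and the multiplicity of $-1$ is divisible by $4$. We do not know whether condition (3) is sufficient for the remaining real polynomials, or for non-real ones.

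The polynomial $P_M$ is irreducible over $\C$ and need not be defined over $\mathbb{Q}$. If $f$ has integer coefficients, then the product of the Galois conjugates of $P_M$ has a power of $f$ as its edge polynomial, and we do not control this power. We also do not know whether the manifolds in Theorems \ref{th:sets} and \ref{th:poly} can be taken to be knot complements in $S^3$.

\end{document}
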